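\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\title{Two-Thirds of a Guard Per Edge For Wireless Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\maketitle

\section*{Abstract}
In the sculpture garden problem, which arises in secure wireless
localization, a polygon must be described by a monotone Boolean formula
over as few wedges as possible. The published bounds for $n$-vertex
polygons are roughly $3n/5$ and $4n/5$. We show that the worst-case answer
is $(2/3+o(1))n$ for polygons whose coordinates are $b$-bit integers,
throughout the range $\omega(\log n)\le b\le n^{o(1)}$. The upper bound
allows holes and degeneracies, and $(2/3+\epsilon)n$ wedges suffice even if
points must have membership proofs of constant size. The lower bound holds
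for simple polygons and for arbitrary Boolean formulas.

\section{Introduction}
A base station with a directional antenna can broadcast a secret key into a
wedge of the plane. A mobile device that knows several keys can then prove
that it lies in the intersection of the corresponding wedges. Eppstein,
Goodrich, and Sitchinava~\cite{egs} asked how many stations are needed to
certify membership in a given polygon in this way, and called this the
\emph{sculpture garden problem}.

In geometric terms, an \emph{angle guard}, or simply a \emph{guard}, is a
closed wedge with any apex and any angle, possibly straight or reflex. The
polygon does not block it. A set of guards \emph{defines} a polygon $P$ if
some formula built from them with AND and OR is true inside $P$ and false
outside. As is usual in constructive solid geometry, we disregard points on
finitely many lines, and call all other points \emph{generic}. The formula
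is \emph{concise} if it is a disjunction of conjunctions of constant length,
so that a device needs to present only $O(1)$ keys.

Every edge must be covered by rays of guards, so a polygon with $n$ edges on
distinct lines needs $n/2$ guards, while $n$ half-planes always suffice. The
basic question is where the worst case lies between these two values. In
this paper we answer it asymptotically for polygons with subpolynomially
many bits per coordinate.

\subsection{Related Prior Work}
Dobkin {\it et al.}~\cite{dghs} gave an algorithm that writes a simple
polygon as a monotone formula using the half-plane of each edge once.
Eppstein {\it et al.}~\cite{egs} obtained concise formulas with $n+2(h-1)$
guards for polygons with $h$ holes, and conjectured that some simple polygons
need $n-2$. Christ {\it et al.}~\cite{chou} refuted this, proving an upper
bound of roughly $4n/5$ and a lower bound of roughly $3n/5$ for simple
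polygons. We know of no published improvement of either bound.

Restricted guards have also been studied. The bound $n-2$ is tight for
natural guards, which follow the polygon at a vertex or an edge~\cite{chou}.
For guards placed at vertices, Damian {\it et al.}~\cite{dfor} proved a lower
bound of $\lfloor 2n/3\rfloor-1$, and Mishra and Christ~\cite{mc} an upper
bound of $8n/9$. The polygon of~\cite{dfor} can, however, be defined by about
$n/2$ unrestricted guards.

We borrow several ideas. The recursive splitting in Lemma~\ref{lem:order} is
that of~\cite{dghs}. Cutting a polygon into small pieces to shorten proofs
comes from~\cite{egs}, and choosing one of three color classes from
Fisk~\cite{fisk}. Our lower bound follows~\cite{chou} in using thin spikes
that point at one another and in counting rays, and follows~\cite{dfor} in
forcing an extra ray by a continuum of short horizontal segments.

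\subsection{Our Results}
We prove the following.
\begin{enumerate}
\item
For every $\epsilon>0$ there is a $c>0$ such that, for large $n$, every
$n$-vertex polygon with integer coordinates of at most $n^c$ bits is defined
by $(2/3+\epsilon)n$ guards and a concise formula (Theorem~\ref{thm:upper}).
Holes, parallel edges, and collinear edges are allowed.
\item
There are simple polygons with $O(k\log n)$-bit coordinates that need
$2n/3-O(n/k+k)$ guards, even if the formula may use NOT
(Theorem~\ref{thm:lower}).
\item
Consequently, if $b/\log n\to\infty$ and $b\le n^{o(1)}$, the worst-case
number of guards for $n$-vertex polygons with $b$-bit coordinates is
$(2/3+o(1))n$.
\item
The same answer holds with arbitrary real coordinates for monotone polygons,
and, if NOT is allowed, the upper bound holds for all polygons without
parallel edges (Theorem~\ref{thm:real}).
\end{enumerate}
We do not know whether the restriction on coordinates can be removed from the
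first result. It enters only through Lemma~\ref{lem:stab}.

The idea of the upper bound is as follows. Put a guard on every third vertex
and a half-plane on each remaining edge. These $2n/3$ guards need not define
the polygon, but we show that about $n/3$ further half-planes repair them.
Each of the $n/3$ original half-planes wastes one of its two rays. We use that
ray to make a repair in a distant part of the polygon.

\section{How Natural Angle Guards Fail}
\label{sec:natural}
In this section and the next, $\epsilon\in(0,1)$ is fixed,
$\delta=\epsilon/10$, and $n$ is large. Implicit constants may depend on
$\epsilon$. The polygon $P$ has $b$-bit integer coordinates, where
$b\le n^{\gamma/2}$ for a constant $\gamma=\gamma(\epsilon)$ chosen below. We
may assume that $P$ has no straight angles. A guard \emph{separates} a
directed segment $pq$ if it contains $p$ but not $q$.

We use four standard results.
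\begin{description}
\item[Separators~\cite{lt}.] In a planar graph of bounded degree with $N$
nodes, one can delete $O(N/\sqrt L)$ edges so that every component has at
most $L$ nodes.
\item[Cuttings~\cite{cf}.] Given a multiset of $N$ lines, a box can be cut
into $O(r^2)$ triangles, the interior of each meeting at most $N/r$ lines.
\item[Nets~\cite{hw}.] A multiset of $N$ points has a subset of size
$O((N/w)\log N)$ that meets every open triangle containing at least $w$ of
the points.
\item[Homogeneous subsets~\cite{fglnp,fps}.] For every semi-algebraic relation
on triples of points of $\mathbb R^d$ there is a $c>0$ such that any finite
sets $X_1,X_2,X_3$ have subsets $X_i'$, with $|X_i'|\ge c|X_i|$, on whose
product the relation is always true or always false.
\end{description}

\subsection{Pieces and Cycles}
After an integer affine map, which increases $b$ by a constant factor, the
vertices have distinct $x$-coordinates. Cut $P$ into $O(n)$ trapezoids by
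vertical walls from the vertices. Apply the separator theorem to the dual
graph, with $L$ a large constant. The walls dual to deleted edges are
\emph{cut walls}, and the union of the trapezoids in a component is a
\emph{piece}. A piece has connected interior, so each component of its
complement is bounded by a simple polygon. We call these polygons the
\emph{cycles} of the piece, and direct them with the piece on the left.

Let $E$ be the multiset of edges (maximal segments) of all cycles. An edge of
$E$ is \emph{ordinary} if it is an edge of $P$ that touches no cut wall, and
\emph{special} otherwise. Choose $L$ so that at most $\delta n$ edges are
special; then $|E|\le(1+\delta)n$. We will declare more edges special, but
they will lie on only $o(n)$ further lines.

The cycles of one piece have at most $K=K(\epsilon)$ vertices in total. A
trapezoid touches $O(1)$ others, so a cycle meets $O(1)$ edges of $E$. An
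ordinary edge meets only itself and its two neighbors. All vertices of cycles
have rational coordinates with $O(b)$ bits.

For $e\in E$, let $\ell_e$ be its line and $h_e$ the closed half-plane on its
left. Suppose a vertex $v$ of a cycle has edges $x$ and $y$, in either order.
Its \emph{natural guard} is $h_x\cap h_y$ at a left turn and $h_x\cup h_y$ at
a right turn. Its \emph{back cone} $W_v$ is the closed convex cone bounded by
the extensions of $x$ and $y$ beyond $v$. To \emph{prolong} a chain is to
extend it to infinity at both ends along its end edges.

\begin{lemma}[after Dobkin et al.~\cite{dghs}]
\label{lem:order}
The vertices of a cycle $C$ can be ordered $v_1,v_2,\ldots$ as follows. The
cones $W_{v_1}$ and $W_{v_2}$ are disjoint and meet $C$ only at their apexes.
For $i\ge3$, if $C$ is cut at $v_1,\ldots,v_{i-1}$, then the prolonged chain
containing $v_i$ is simple and meets $W_{v_i}$ only at $v_i$.
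\end{lemma}

\begin{proof}
A lexicographic order compares points by one linear function and breaks ties
by another. If $v$ is the maximum of a chain through $v$ in such an order,
then all other points of $W_v$ are larger than $v$. Let $v_1$ and $v_2$ be
the maximum and minimum of $C$ in one such order. The two resulting prolonged
chains are simple.

It remains to find, for a simple prolonged chain with a vertex, an order whose
maximum is a vertex, since cutting there leaves two simple prolonged chains.
If the end rays do not have opposite directions, take an order in which both
descend. Otherwise, take the narrowest strip parallel to them that contains
the chain. One side of the strip contains at most one of the rays. Let the
first function be largest on that side, and let the second decrease along
that ray, if there is one.
\end{proof}

Fix such an order on every cycle, and \emph{charge} each edge to the endpoint
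that comes first.

\subsection{Short Segments and Chords}
We will build a set of $O(n^{0.2})$ \emph{global lines}. A segment with
generic endpoints is \emph{short} if it starts in $P$ and meets no global
line. Only short segments will need attention. Adding global lines preserves
every statement about short segments. Put
\[
\gamma=\frac1{100(K+1)},\qquad w_k=n^{0.9+3\gamma k}\quad(0\le k\le K+1).
\]
Take a box of side $2^{O(b)}$ with $P$ in its interior. Cut it into
$O(n^{0.2})$ open triangles, called \emph{cells}, each meeting $\ell_e$ for at
most $w_0$ edges $e\in E$. Make the lines of their sides global, so that every
short segment lies in a cell. If a line contains more than $w_0$ edges,
declare these edges special.

Let $e$ be an ordinary edge of a cycle $C$, and let $0\le k\le K$. A point
$a\in\ell_e$ is \emph{$k$-reachable} if it lies in a cell that meets $C$ and
the shortest segment from $a$ to $e$ meets at most $w_k$ edges of $E$.
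Lengthen $e$ at both ends to an open segment, so slightly that it gains no
point of another edge and no crossing point of two lines of edges. The
\emph{chord} $e^k$ is the convex hull of this segment and all $k$-reachable
points. It is a relatively open segment, directed like $e$. It meets at most
$2w_k+3$ edges, and it grows with $k$.

\begin{lemma}
\label{lem:sparse}
There are $O(nw_k)$ pairs of ordinary edges $e,e'$ whose chords of level $k$
intersect.
\end{lemma}

\begin{proof}
There are $O(nw_0)$ collinear pairs, and $O(nw_k)$ pairs in which one chord
meets the other edge. In any other pair, the chords cross at a point outside
both edges. For each end of each chord that has such crossings, fix a
reachable point beyond all of them.

Consider one crossing. Let $a$ be the corresponding reachable point of $e$,
let $\Delta$ be its cell, and let $\sigma$ be the segment from $e$ to $a$.
Close $\sigma$ to a loop by a path in $\Delta\cup C$. Do the same for $e'$.
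Two loops in the plane cannot meet only in one transversal crossing. Hence,
possibly after exchanging $e$ and $e'$, either $\ell_{e'}$ meets $\Delta$, or
the cycle of $e'$ meets $\sigma\cup\Delta\cup C$. For each end of $e$, this
leaves $O(w_k)$ choices of $e'$.
\end{proof}

Declare $e$ special if, for some $k$, its chord $e^k$ meets more than
$n^\gamma w_k$ other chords of level $k$. By Lemma~\ref{lem:sparse}, this
affects $o(n)$ edges.

\begin{lemma}
\label{lem:stab}
Let $z$ be a vertex of a cycle and let $0\le k\le K$. There are $O(b^2)$ lines
through $z$, none parallel to an edge of $E$, with the following property. For
all but $O(b^2n^\gamma w_k)$ of the ordinary edges $e$ with $z\notin\ell_e$,
one of these lines misses the closure of $e^k$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from $z$ to $\ell_e$. Let $\tau$ be the distance from
the foot of the perpendicular to the nearer end of $e^k$, or $0$ if the foot
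is not on $e^k$. If $\tau\le100d$, the chord subtends an angle less than
$\pi-0.009$ at $z$, so one of $400$ equally spaced lines misses it.

For the other chords, $d$ and $\tau$ lie between $2^{-O(b)}$ and $2^{O(b)}$.
Sort these chords into $O(b^2)$ classes. Within a class, the values of $d$
agree up to a factor $1.01$, as do those of $\tau$; the directions from $z$ to
the feet agree up to $0.01$ radians; and the nearer ends are on the same side.

Pick a representative of a class, with values $d$ and $\tau$. Choose
coordinates in which $z$ is the origin and the representative lies on $X=d$,
with its nearer end at $Y=\tau$. Any member of the class lies on a line
$X=d'+\alpha Y$ with $|d'-d|\le0.02d$. It covers the range $|Y|\le0.9\tau$ and
stays below $Y=1.1\tau$. If it is disjoint from the representative, then
$|\alpha|\le0.03d/\tau$, so on its closure
\[
X-\frac{d}{2\tau}Y\ \ge\ 0.98d-0.53\cdot1.1d\ >\ 0.
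\]
Thus the line $X=dY/(2\tau)$ misses all but $n^\gamma w_k$ members of the
class. A slight rotation of the lines avoids parallels.
\end{proof}

For $0\le k\le K$, let $Z_k$ be a net for the multiset of endpoints of $E$,
with threshold $w_{k+1}/4$. Apply Lemma~\ref{lem:stab} to every $z\in Z_k$,
make its lines global, and declare its exceptional edges special. This adds
$o(n^{0.2})$ global lines and
\[
O\!\left(\frac{n\log n}{w_{k+1}}\cdot b^2n^\gamma w_k\right)
=O(n^{1-\gamma}\log n)
\]
special edges. The set of special edges is now final, and it lies on
$\delta n+o(n)$ lines. For an ordinary edge $e$, write $\hat e=e^K$.

\subsection{One Failure Per Edge}
The next lemma says that each edge can spoil a natural guard at only one of
its two endpoints, and that the damage is confined to the chords.

\begin{lemma}
\label{lem:key}
Let $s=pq$ be short, with $p$ in a piece $Q$ and $q\notin P$. Suppose $s$
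crosses the line of no special edge of the cycles of $Q$. Then these cycles
have an ordinary edge $x$ such that $s$ crosses $\hat x$ from left to right,
and at each endpoint $v$ of $x$, with other edge $y$, one of the following
holds:
\begin{enumerate}
\item the natural guard at $v$ separates $s$;
\item $y$ is ordinary and charged to $v$, and $s$ crosses $\hat y$ from right
to left.
\end{enumerate}
\end{lemma}

\begin{proof}
Some cycle $C$ of $Q$ has $p$ on its left and $q$ on its right. In particular,
the cell containing $s$ meets $C$.

\smallskip\noindent\emph{A region around $s$.}
For a point $t$, let $\omega(t)$ be the number of edges of $E$ that meet
$\conv(s\cup\{t\})$. Since $C$ has at most $K$ vertices, there is a $k\le K$
such that none of them has $w_k<\omega\le w_{k+1}$. Let
$\Omega=\{t:\omega(t)\le w_k\}$. This set is open and contains $s$, and
$t\in\Omega$ implies $\conv(s\cup\{t\})\subset\Omega$. So $\Omega$ is
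star-shaped and homeomorphic to the plane. We claim:
\begin{quote}
$(*)$ If an edge $e$ of $C$ meets $\Omega$ and $\ell_e$ crosses $s$, then $e$
is ordinary, $s$ crosses $\hat e$, and $e\subset\Omega$.
\end{quote}
The edge is ordinary by hypothesis. The crossing point $a$ is $k$-reachable,
so it lies on $e^k$. Let $u$ be an endpoint of $e$. Then $ua\subset e^k$, and
$ua$ meets at most $w_k+3$ edges. If a point $z\in Z_k$ were interior to the
triangle $uap$, a global line through $z$ would miss $ua$. That line would
meet $ap$, which is impossible as $s$ is short. So fewer than $w_{k+1}/4$
endpoints are interior to $uap$, and likewise to $uaq$. Since $p$ and $q$ are
generic, an edge that meets one of these triangles must meet $ua$, meet $s$,
or end in the interior of the triangle. Thus
\[
\omega(u)\le(w_k+3)+w_0+w_{k+1}/2\le w_{k+1},
\]
and $u\in\Omega$ by the choice of $k$. The segments from $a$ to the two
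endpoints cover $e$, which proves $(*)$.

\smallskip\noindent\emph{A descent.}
Each component of $C\cap\Omega$ divides $\Omega$ into a left side and a right
side. Call a curve that divides $\Omega$ in this way \emph{good} if $p$ is on
its left and $q$ on its right. The signed number of crossings of $s$ with $C$
is one, so some component $\Gamma$ is good.

Process the vertices in the order of Lemma~\ref{lem:order}, skipping those not
on the current curve $\Gamma$. At a vertex $v$, cut $\Gamma$ in two, and
extend each part beyond $v$ along its edge until it first leaves $\Omega$. We
will keep one of the two new curves. If $\Gamma$ is all of $C$, cut at $v_1$
and $v_2$ simultaneously. After the first two vertices, $\Gamma$ is always
part of a prolonged chain, so in all cases $W_v$ meets $\Gamma$ only at $v$.

Suppose that $v$ is a left turn. The two parts of $\Gamma$ and the two
extensions cut $\Omega$ into four regions, and the left side of $\Gamma$ is
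the intersection of the left sides of the new curves. Hence $p$ is on the left
of both, and at least one of them is good. The points $p$ and $q$ see $v$
within $\Omega$. So if one of them lies in $W_v$, it is in the region between
the extensions, on the right of both new curves. Thus $p\notin W_v$; that is,
$p$ lies in the half-plane of at least one edge at $v$. If $q\in W_v$, both
curves are good, and we discard one whose edge at $v$ has $p$ in its
half-plane. If $q\notin W_v$, we keep any good curve.

At a right turn, exchange left with right and $p$ with $q$. In the
simultaneous cut, $v_1$ and $v_2$ turn the same way and there are five
regions. The same statements hold, and the two rules do not conflict because
the back cones are disjoint.

\smallskip\noindent\emph{The last edge.}
In the end, $\Gamma$ lies on the line of one edge $x$ and contains a point of
$x$. That point sees $p$ and $q$, so $p\in h_x$ and $q\notin h_x$. By $(*)$,
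the segment $s$ crosses $\hat x$ and $x\subset\Omega$. So all of $x$ was on
the curve throughout, and neither endpoint was skipped.

Let $v$ be an endpoint of $x$, by symmetry a left turn, with other edge $y$.
The curve containing $y$ was discarded at $v$. If $p\in h_y$, the natural
guard separates $s$. Suppose $p\notin h_y$. Our rule then shows that
$q\notin W_v$, and as $q\notin h_x$, we get $q\in h_y$. By $(*)$, $y$ is
ordinary and $s$ crosses $\hat y$ from right to left. Finally, if the other
endpoint of $y$ came before $v$, the discarded curve would lie on $\ell_y$. It
has $p$ on its left, which would give $p\in h_y$. So $y$ is charged to $v$.
\end{proof}

\section{An Upper Bound For Polygons With Integer Coordinates}
\label{sec:upper}
We now show how one guard can do two jobs in different places.

A \emph{request} is a set of short segments, together with an \emph{anchor}
and a \emph{list}. The anchor is a segment in the box that all of them cross,
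and the list consists of half-planes, each of which separates all of them.
Guards \emph{serve} the request if each of its segments is separated by one of
the guards. Two requests are \emph{compatible} if their lists contain
half-planes $h$ and $h'$, with non-parallel boundaries, such that their
anchors $a$ and $a'$ satisfy either
\[
a\subset\operatorname{int}h'\ \text{ and }\ a'\subset\operatorname{int}h,
\qquad\text{or}\qquad a\cap h'=a'\cap h=\emptyset.
\]

\begin{lemma}
\label{lem:pair}
Consider two families of $M=\Theta(n)$ requests each, with lists of length at
most $t\le n^{0.01}$. Suppose all but $o(n^2)$ pairs with one request from
each family are compatible. After adding $o(n^{0.1})$ global lines, we can
serve all the requests with $M+o(n)$ guards, each request by a single guard.
\end{lemma}

\begin{proof}
Cut the box into $O((t\log n)^2)$ open triangles, each meeting at most
$2M/\log n$ of the boundary lines in the lists. Make every line through two
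corners of triangles global. A request whose anchor lies on a global line
becomes empty, and a pair containing it is served by one half-plane. For any
other anchor $a$, let $R(a)$ be the convex hull of the first and last open
triangles that $a$ passes through. It is bounded by global lines, so every
short segment crossing $a$ lies in $R(a)$.

Discard a pair if a boundary line from either list meets one of the two end
triangles of the other anchor. This discards $O(M^2/\log n)$ pairs. In a
remaining compatible pair, all of $R(a)$ is on the same side of the boundary
of $h'$ as $a$, and symmetrically. Take the guard $h\cap h'$ in the first case
of the definition, and $h\cup h'$ in the second. It agrees with $h$ on $R(a)$
and with $h'$ on $R(a')$, so it serves both requests.

A random perfect matching between the families has, in expectation, $o(n)$
pairs that are discarded or incompatible. Serve each of those by two
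half-planes.
\end{proof}

The \emph{edge request} of an ordinary edge $e$ consists of the short segments
that cross $\hat e$ from left to right. Its anchor is $\hat e$ and its list is
$\{h_e\}$.

A \emph{unit} is a vertex $v$ whose two edges $x$ and $y$ are ordinary. Its
\emph{wedge request for $y$} consists of the short segments that cross
$\hat x$ from left to right and $\hat y$ from right to left. Write
$h_e=\{f_e\ge0\}$ with $f_e$ affine. Each half-plane
\[
g_\theta=\{\theta f_x-(1-\theta)f_y\ge0\},\qquad0\le\theta\le1,
\]
separates all of these segments. We call these half-planes the \emph{pencil}
of the request, and we may use any of them in its list. The anchor is $\hat y$
unless we say otherwise.

Regard a unit as a point of $\mathbb R^8$, given by the ends of its incoming
and outgoing chords. A \emph{test} is one of the finitely many conditions on
at most three units that occur in the proof of Lemma~\ref{lem:exchange} below.
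Tests ask whether chords meet, whether lines are parallel, on which side of a
line an endpoint or crossing point lies, or in which order such points occur
along a line. All are semi-algebraic. Let $m=\lceil8/\delta\rceil$. A
\emph{sequence} consists of disjoint groups $U_1,\ldots,U_m$ of units, of the
same size $N=\Theta(n)$, such that
\begin{itemize}
\item all its units agree on whether the incoming edge is charged to the unit,
and likewise the outgoing edge;
\item each test has the same outcome on all tuples of units taken from
distinct groups in increasing order;
\item chords of units in different groups are disjoint, and are not collinear.
\end{itemize}

\begin{lemma}
\label{lem:groups}
All but $\delta n$ units can be partitioned into $O(1)$ sequences.
\end{lemma}

\begin{proof}
Suppose more than $\delta n$ units remain. A quarter of them have the same
pattern of charges. Split these into a large constant number of equal parts.
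Apply the theorem on homogeneous subsets to each test and each tuple of parts
in turn. The parts shrink by a constant factor, and the outcome of each test
now depends only on the parts involved. Ramsey's theorem gives $m$ parts for
which it does not depend on the parts either. Trim them to the same size.

Only $o(n^2)$ pairs of chords intersect or are collinear, by
Lemma~\ref{lem:sparse} and the bound $w_0$ on ordinary edges in a line. So the
third condition follows from the second. Remove this sequence and repeat. Each
round removes $\Omega(n)$ units.
\end{proof}

\begin{lemma}
\label{lem:exchange}
In a sequence, let $y$ denote the incoming edge of every unit, or the outgoing
edge of every unit, and let $x$ denote the other edge. Suppose each group has
$M=\Theta(n)$ designated \emph{buyers} and $M$ designated \emph{donors}. After
adding $o(n^{0.1})$ global lines, we can find $2mM+4M+o(n)$ guards that serve
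the edge request of $y$ for every donor, and either
\begin{enumerate}
\item[(a)] include the natural guard of every buyer and serve its wedge
request for $y$, or
\item[(b)] serve the edge requests of both edges of every buyer.
\end{enumerate}
Each request is served by at most two guards.
\end{lemma}

\begin{proof}
Either outcome can be reached directly with two guards per buyer and one per
donor, or $3mM$ in all. It suffices to save $M-o(n)$ guards at least $m-4$
times, using Lemma~\ref{lem:pair} on disjoint sets of requests.

Let $v,x,y$ belong to a unit of $U_i$. Let $y^-$ and $y^+$ denote the edges
$y$ of units in an earlier and a later group. As $\hat y$ and $\hat y^+$ are
disjoint, at most one of them crosses the line of the other. There are three
cases, and the same case holds throughout the sequence.

\smallskip\noindent\emph{Case 1: each chord is on the left of the other, or
each is on the right.}
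The edges are not parallel: among three parallel edges two have the same
direction, and those two would violate the assumption. So the edge requests of
$y$ for the buyers of $U_i$ are compatible with those for the donors of
$U_{i+1}$. This gives (b).

\smallskip\noindent\emph{Case 2: one chord is on the left of the other, which
is on the right of the first.}
The wedge requests of the buyers of $U_i$, with list $\{g_0\}$, are compatible
with the edge requests of the donors of $U_{i+1}$. If the edges are parallel,
use $g_\theta$ for a tiny $\theta>0$ instead. This gives (a).

\smallskip\noindent\emph{Case 3: one chord crosses the line of the other.}
Reversing the sequence if necessary, assume that earlier lines cross later
chords. Compatibility and pencils are preserved when all half-planes are
complemented. We may therefore reverse all edges, or reflect the plane. So
assume that the crossing point lies ahead of the earlier chord, and that the
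later chord crosses the earlier line from right to left. Then every chord
$\hat y$ is on the left of all later lines. Moreover:
\begin{quote}
$(**)$ Along a chord $\hat y^+$, the crossings with earlier lines occur in the
order of their groups.
\end{quote}
Indeed, $\ell_y$ meets $\hat y^+$ after it has crossed $\ell_{y^-}$, hence on
the left of $y^-$.

Let $T$ and $H$ be the tail and head of $\hat y^+$, and put
\[
A=\ell_{y^-}\cap\hat y,\qquad B=\ell_{y^-}\cap\hat y^+,\qquad
D=\ell_y\cap\hat y^+ .
\]
The order along $\ell_{y^+}$ is $T,B,D,H$. The order along $\ell_{y^-}$ is
$\hat y^-,A,B$, because $\hat y^-$ and $A$ are both on the left of $y^+$.
Write $f=f_x$. On $\ell_y$ it vanishes only at $v$, so $f(D)\ne0$. The signs
of $f$ at $T,B,D,H$ do not depend on the units chosen. Since $f$ is affine,
the following subcases are exhaustive.

\smallskip\noindent\emph{Case 3a: $f(B)>0>f(H)$.}
Here $\ell_x$ crosses $\hat y^+$ after $B$. The chord $\hat x$ is disjoint
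from $\hat y^+$ and contains $v$, so it lies on the left of $y^+$. Cut the
chord of each donor in $U_{i+1}$ at a point after its crossings with the lines
$\ell_y$ of $U_{i-1}$ and before its crossings with the lines $\ell_x$ of
$U_i$. This splits its edge request into two, anchored on the front part and
on the back part.

The front parts lie on the left of the edges $y$ of $U_{i-1}$, so they are
compatible with the edge requests of $y$ for the buyers of $U_{i-1}$. The back
parts lie on the left of the edges $x$ of $U_i$, so they are compatible with
the edge requests of $x$ for the buyers of $U_i$. For each $1<i<m$, we thus
serve $3M$ edge requests by $2M+o(n)$ guards. This gives (b).

\smallskip\noindent\emph{Case 3b: $f(D)<0$ and $f(B)\le0$.}
Let $4\le i<m$. The point $v$ is on no earlier line $\ell_{y^-}$. Otherwise it
would be on all of them, whereas lines from two earlier groups cross on a
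chord that is disjoint from $\hat y$.

Fix one edge $y^-$ from $U_{i-2}$ and one edge $y^+$ from $U_{i+1}$, and make
their lines global. As $f_y(B)<0$ and $f(B)\le0$, the line $vB$ bounds a
member of the pencil. So every segment $s$ of the wedge request crosses it.
Also $s$ meets $\hat y$, so $s$ lies on the left of $y^+$. It therefore meets
the line $vB$ on the open ray from $B$ through $v$, and hence lies on the same
side of $\ell_{y^-}$ as $v$. We may thus take as anchor the part of $\hat y$
on that side.

If $v$ precedes $A$, use the donors of $U_{i-1}$. By $(**)$, the anchor is on
their right. Their chords are on the left of $y$, so they miss $g_0$, and the
list $\{g_0\}$ gives compatibility.

If $v$ follows $A$, use the donors of $U_{i-3}$. By $(**)$, the anchor is on
their left. Let $A'$ and $B'$ be the points $A$ and $B$ for such a donor.
Since $v$ lies between $A'$ and $D$, we have $f(A')>0\ge f(B')$. So $f$
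decreases along the donor's line and is positive on its chord. The list
$\{g_1\}=\{h_x\}$ gives compatibility. The same alternative holds for all $i$,
and we get (a).

\smallskip\noindent\emph{Case 3c: $f(D)>0$ and $f(H)\ge0$.}
Use the donors of $U_{i+1}$. The anchor $\hat y$ is on their left, so we need
a member of the pencil with $\hat y^+$ in its interior. If $f(T)\ge0$, then
$g_1$ works. If in addition $x$ is parallel to $y^+$, use $g_\theta$ with
$\theta$ just below $1$.

Suppose $f(T)<0$. A line through $v$ that bounds no member of the pencil has
the form $\alpha f_x+\beta f_y=0$ with $\alpha,\beta>0$. This function is
negative at $T$ and positive at $D$, so the line meets $\hat y^+$. Hence every
line through $v$ that misses $\hat y^+$ bounds some $g_\theta$ with
$\theta>0$. The interior of this $g_\theta$ contains $D$, and so contains
$\hat y^+$. Apply Lemma~\ref{lem:stab} with $z=v$ and $k=K$, and list the
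members of the pencil bounded by its $O(b^2)$ lines. Each buyer is then
compatible with all but $o(n)$ donors, and we get (a).
\end{proof}

\begin{theorem}
\label{thm:upper}
For every $\epsilon>0$ there are constants $c>0$, $c'$, and $n_0$ such that
the following holds. Every polygon with $n\ge n_0$ vertices, any number of
holes, and integer coordinates of at most $n^c$ bits is defined by at most
$(2/3+\epsilon)n$ guards, with a formula that is a disjunction of conjunctions
of at most $c'$ guards each.
\end{theorem}

\begin{proof}
Take $c=\gamma/2$ and the sequences of Lemma~\ref{lem:groups}. Properly
$3$-color the vertices of each cycle. For each cycle independently, pick a
random color, and let $S$ be the set of vertices with the chosen colors. Call
an edge \emph{single} if it has no endpoint in $S$. A vertex is in $S$ with
probability $1/3$, and an edge is single with probability $1/3$.

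Cycles have bounded size and there are $O(1)$ groups. By Chebyshev's
inequality, we can fix $S$ so that $|S|=|E|/3+o(n)$ and so that every group of
size $N$ has $N/3+o(n)$ units in $S$, as many with a single incoming edge, and
as many with a single outgoing edge, up to $o(n)$. Start with the natural
guards of $S$ and the half-planes of the single edges. Their number is
\[
|S|+(|E|-2|S|)=\tfrac23|E|+o(n).
\]

Consider a sequence, and a choice of $y$ (incoming or outgoing) that is charged
to its units. In each group, designate $M=N/3-o(n)$ units of $S$ as buyers,
and $M$ units whose edge $y$ is single as donors. Lemma~\ref{lem:exchange}
replaces the $2mM$ natural guards of buyers and half-planes of donors at an
extra cost of $4M+o(n)$. An edge is charged to only one vertex, so no
half-plane is replaced twice. If both choices of $y$ are charged, use the same
buyers for both. Then make both replacements if both have outcome (a), sharing
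the natural guards, and otherwise make just one replacement with outcome (b).
The total extra cost is at most $8n/m+o(n)\le\delta n+o(n)$.

At most $\delta n+o(n)$ units of $S$ have a charged edge but are not buyers.
Add the half-planes of both edges of each. Add both half-planes of every line
that contains a special edge. Finally, form the vertical decomposition of the
arrangement of the $O(n^{0.2})$ global lines, and add the at most four
half-planes defining each of its $O(n^{0.4})$ trapezoids. In all we have at
most $2n/3+6\delta n+o(n)\le(2/3+\epsilon)n$ guards.

Associate with a piece $Q$ the half-planes of the lines of its special edges,
and the guards placed for its vertices, its edges, and their requests. There
are $O(1)$ of them. We claim that one of them separates any short segment
$s=pq$ with $p\in Q$ and $q\notin P$. This is clear if $s$ crosses the line of
a special edge of $Q$. Otherwise, take $x$ from Lemma~\ref{lem:key}. If $x$ is
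single, its edge request is served. If not, it has an endpoint $v\in S$. If
the natural guard at $v$ was removed, then outcome (b) serves the edge request
of $x$. If that guard is present but does not separate $s$, then $v$ is a unit
and $s$ belongs to its wedge request for a charged edge. This request is
served by outcome (a) or by the added half-plane $h_x$. The claim follows.

For a generic point $p\in Q$, form the conjunction of the half-planes defining
its trapezoid and the guards associated with $Q$ that contain $p$. If a
generic point $q$ satisfies this conjunction, then $pq$ is short and no guard
associated with $Q$ separates it, so $q\in P$. The disjunction of these
finitely many conjunctions defines $P$.
\end{proof}

\section{A Matching Lower Bound}
Our polygon is a row of very thin zigzags, in which any two edges that are not
adjacent have lines that cross inside one of the two edges.

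\begin{theorem}
\label{thm:lower}
Let $n$ be large, let $k$ be even with $2\le k\le n-3$, and let
$m=\lfloor(n-2)/(k+1)\rfloor$. There is a simple $n$-vertex polygon with
integer coordinates of $O(k\log n)$ bits that needs at least $2mk/3$ guards,
even if arbitrary Boolean formulas are allowed.
\end{theorem}

\begin{proof}
\emph{The polygon.}
Put $\eta=1/(4k)$, $\mu=n^{-4}$, and $\xi_t=\mu+\mu^2+\cdots+\mu^t$, with
$\xi_0=0$. For $1\le j\le m$, use the local coordinate $\xi=X-j^2+jY$. Zigzag
$j$ has vertices $u_0,\ldots,u_k$, where $u_t$ has $\xi=\xi_t$ and height
\[
Y_t=-t\eta\quad(t\text{ even}),\qquad Y_t=2j+t\eta\quad(t\text{ odd}).
\]
Its edges are $e_t=u_{t-1}u_t$. For $i<j$, the axes $\xi=0$ of zigzags $i$ and
$j$ cross at height $i+j$, which is at least $2i+1$. So the zigzags are
disjoint and ordered from left to right. Join the last vertex of each to the
first vertex of the next. Close the polygon through $(m^2+m+1,-1)$ and
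$(0,-1)$, joining these two points by a convex chain below $Y=-1$ if more
vertices are needed. Clearing denominators gives $O(k\log n)$-bit coordinates.

For $i<j$, the line of an edge of zigzag $i$ meets the line of an edge of
zigzag $j$ at height $i+j+o(1)$, in the interior of the latter edge. Within
one zigzag, we have:
\begin{quote}
$(\dagger)$ For $|\xi-\xi_t|\le2\mu^{t+1}$, the line of $e_t$ has height within
$2\mu(2m+1)<\eta/4$ of $Y_t$.
\end{quote}
Each edge $e_{t'}$ with $t'\ge t+2$ lies in this range of $\xi$ and spans the
heights $Y_t\pm2\eta$. So the line of $e_t$ crosses its interior.

\smallskip\noindent\emph{Rays on edges.}
Suppose $G\le n$ guards define the polygon. Every edge is covered by guard
rays collinear with it, since otherwise two points on opposite sides of it
would lie in the same guards. For each of the $mk$ zigzag edges, if some ray
contains the whole edge, choose one such ray and give it weight $2$. Otherwise
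choose two rays overlapping the edge and give each weight $1$.

Call a guard \emph{double} if both its rays have weight $2$. Its apex is the
crossing point of the lines of two zigzag edges, and is interior to neither
edge. So the edges are $e_t$ and $e_{t+1}$ of one zigzag, and the apex is
$u_t$. Two double guards cannot be at the same vertex or at adjacent vertices.

\smallskip\noindent\emph{Every double guard needs a helper.}
Consider a double guard at $u_t$ in zigzag $j$. Let $J$ be the middle half of
the interval between $Y_{t-1}$ and $Y_{t+1}$; it has length $\eta$. For each
height in $J$, take the horizontal segment
\[
\xi_{t-1}-\mu^t\ \le\ \xi\ \le\ \xi_{t+1}-\mu^{t+1}/(50n),
\]
and call it a \emph{witness}. After a negligible change of these two bounds,
all but finitely many witnesses have generic ends.

A witness crosses the extension of $e_t$ beyond $u_{t-1}$. It also crosses
$e_{t+1}$, which at these heights has $\xi\le\xi_{t+1}-\mu^{t+1}/(24n)$. It
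meets the line of no other zigzag edge. For earlier edges of zigzag $j$, this
follows from $(\dagger)$. Later edges have $\xi\ge\xi_{t+1}$ at these heights.
Lines of another zigzag $i$ pass only near height $i+j$. A witness also misses
the connecting edges: those after zigzag $j$ have $\xi\ge\xi_k$, and those
before it have $\xi\le-\eta$ at heights in $J$.

So a witness has exactly one end in the polygon. The double guard does not
distinguish its ends, since the witness crosses both of its rays. Hence a ray
of another guard crosses the witness. One ray, the \emph{helper}, does so for
a set of heights of measure at least $\eta/(2n)$. The helper has no weight so
far, because the only weighted rays on lines that meet witnesses are those of
the double guard.

Witnesses have length at most $3\mu^t$, so along the helper
$|d\xi/dY|=O(nk\mu^t)$. In particular $dX/dY=-j+o(1)$, so the helper
determines $j$. At all heights of zigzag $j$, it satisfies
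\[
|\xi-\xi_{t-1}|=O(n^2\mu^t)<\mu^{t-1}/(100n).
\]
It therefore misses the witnesses of every $u_{t'}$ with $t'\le t-2$. Thus
different double guards have different helpers. Give each helper weight $1$.

If there are $G_2$ double guards, the total weight is $2mk+G_2$. A double
guard carries weight $4$, and any other guard at most $3$. Hence
$3G+G_2\ge2mk+G_2$.
\end{proof}

Since $2mk/3=2n/3-O(n/k+k)$, letting $k$ grow slowly and applying
Theorem~\ref{thm:upper} gives the worst-case value $(2/3+o(1))n$ whenever
$b/\log n\to\infty$ and $b\le n^{o(1)}$.

\section{Polygon Classes With Arbitrary Real Coordinates}
In two settings we can do without Lemma~\ref{lem:stab}, and hence without any
bound on the coordinates.

\begin{theorem}
\label{thm:real}
Let $P$ be an $n$-vertex polygon with real coordinates. Then $(2/3+o(1))n$
guards suffice (i)~if $P$ is strictly monotone in some direction, or (ii)~if no
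two edges are parallel and the formula may use NOT.
\end{theorem}

\begin{proof}
(i) We may assume that $P$ is $x$-monotone with distinct $x$-coordinates. The
pieces then occupy disjoint open vertical slabs. Let the special edges be
those that touch the boundary of their slab, or lie on a line with more than
$n^{0.9}$ edges. For any other edge, let $\hat e$ be the part of $\ell_e$ in
its slab, and take a box containing these chords. Chords of different pieces
are disjoint. Two vertical half-planes per piece exclude the points outside
its slab; all but two of these are already half-planes of special edges. For
$q$ in the slab, the proof of Lemma~\ref{lem:key} applies with the slab as
$\Omega$, and $(*)$ is immediate. In Case~3c, the vertical line through $v$
misses the chords of all other pieces, and replaces Lemma~\ref{lem:stab}. The
rest of the proof is unchanged.

(ii) It suffices that some guard distinguishes the ends of every generic
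segment from inside to outside. Half-planes on the global lines, which include
the sides of a box around $P$, handle the segments that are not short. Give
each edge the request of all short segments crossing it, with the open edge as
anchor. Since NOT is available, we may list both of its half-planes. Two
requests are then compatible whenever neither line meets the other anchor.

Partition the edges into sequences as in Lemma~\ref{lem:groups}. If no line of
a sequence crosses an edge of another group, Lemma~\ref{lem:pair} serves two
groups with $N+o(n)$ guards. Otherwise, say earlier lines cross later edges.
Take three consecutive groups, and by $(**)$ cut each edge of the third
between its crossings with the lines of the first and of the second. Pair each
part with the group whose lines miss it. This serves three groups with
$2N+o(n)$ guards. Leftover edges get a half-plane each.
\end{proof}

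Part (i) is tight, since for $m=1$ the polygon of Theorem~\ref{thm:lower} can
be closed so that it is strictly monotone in $\xi$.

\section{Conclusion and Open Problems}
We have shown that two-thirds of a guard per edge is the asymptotic worst case
for the sculpture garden problem on polygons with between $\omega(\log n)$ and
$n^{o(1)}$ bits per coordinate. Holes do not raise this constant and negation
does not lower it. Constant-size proofs cost only $\epsilon n$ more guards.
Several questions remain.
\begin{enumerate}
\item
Does Theorem~\ref{thm:upper} hold for all real coordinates? The obstacle to
our proof is a family of disjoint segments that pass a common point at
exponentially many times different distances, so that no line through the point
misses two of them.
\item
What is the lower-order term? Our use of Ramsey's theorem gives very weak
bounds on it, and the construction is far from practical.
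\item
What is the right constant for guards placed at vertices? It lies between
$2/3$ and $8/9$~\cite{dfor,mc}.
\end{enumerate}

\end{document}
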